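# The Quasi-PDF with a Transverse-Momentum Cutoff to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse-momentum cutoff (TMC) scheme for the quark quasi-PDF has been constructed only at one loop. A recent analysis concluded that it needs a second regulator at infinite momentum fraction, and a finite counterterm to restore quark number. We construct the scheme to all orders in QCD for the nonsinglet operator, using a Gaussian cutoff profile. At finite cutoff the operator has no divergence at $x=\pm\infty$, and quark number is conserved exactly. At large cutoff it equals the $\overline{\rm MS}$ operator times a factor $Ze^{-\delta m|z|}$, up to power corrections. The two matching coefficients therefore agree to all orders, and the same constant $Z$ fixes the boundary terms at $x=\pm\infty$. We also correct the logarithm in the one-loop counterterm, and obtain $Z$ and $\delta m$ for the sharp cutoff to all orders in the large-$\beta_0$ limit.

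## I. Introduction

Parton distribution functions (PDFs) are defined by lightcone correlations, which a Euclidean lattice cannot reach. Large-momentum effective theory [1] works instead with quasi-PDFs, built from equal-time correlations in a hadron of large momentum $P_z$. The PDF is recovered from the factorization formula [2]

$$
\tilde q(x,P_z,\mu)=\int_{-1}^1\frac{dy}{|y|}\,C\Big(\frac xy,\frac{\mu}{|y|P_z}\Big)\,q(y,\mu)+\mathcal O\big(\Lambda_{\rm QCD}^2/P_z^2\big),
\tag{1}
$$

where $C$ depends on how the quasi-PDF is renormalized.

In dimensional regularization this dependence is well understood. The operator renormalizes multiplicatively [3,4], and the nonsinglet $\overline{\rm MS}$ coefficient is known at two and three loops [5,6]. Delta functions at $x=\pm\infty$ were introduced in Ref. [2]. They drop out of the hadronic convolution [2,7].

Much less is known about the TMC scheme, in which the first matching calculation was done. Xiong, Ji, Zhang and Zhao [8] computed the one-loop quasi-PDF at finite cutoff $\Lambda$ and checked its normalization. They left open how the linear divergence affects the matching at higher orders. Ref. [9] removed that divergence with a mass counterterm, determined at one loop. Radyushkin [10] observed, with another regulator, that the one-loop Wilson-line terms vanish as $z\to0$ at fixed cutoff.

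Recently Chay [11] constructed a one-loop TMC counterterm on the full $x$ line and recovered the $\overline{\rm MS}$ coefficient. A sequel treats the RI/MOM scheme [12]. Ref. [11] finds an ultraviolet (UV) divergence at $x=\pm\infty$ that $\Lambda$ does not control, and uses a finite counterterm to repair the quark number. It makes no claim beyond one loop.

Here we treat all orders. Our main result is the operator relation

$$
Z^{-1}(\Lambda,\mu)\,e^{\delta m|z|}\,O_\Lambda(z)=O_{\overline{\rm MS}}(z,\mu)+\mathcal O(\Lambda^{-1}\ln^k\Lambda),
\tag{2}
$$

where $O_\Lambda$ is finite and conserves quark number without any regulator in $x$. The precise statement is given in Sec. III B. The independent divergence of Ref. [11] turns out to come from expanding in $1/\Lambda$ before integrating over $x$.

The proof uses Polchinski's flow equation, with the induction of Keller, Kopper and Schophaus [13]. Restoring gauge invariance by counterterms, and applying flow equations to heavy fields, are also established ideas [14]. Two features of the present problem need further argument: the cutoff leaves the longitudinal momenta unrestricted, and the Wilson-line propagator is not cut at all.

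Section II defines the scheme, and Sec. III derives its UV structure to all orders. Section IV contains the one-loop and large-$\beta_0$ calculations. Section V treats the renormalization group and the boundary terms, and Sec. VI concludes. The Appendix proves the convergence estimates.

## II. Formulation of the cutoff quasi-PDF

We use Euclidean Feynman gauge with massless quarks, and split momenta into $k_\parallel=(k_t,k_z)$ and $k_\perp$. Quarks on open lines are called valence quarks, and those in closed loops sea quarks. The propagators are

$$
C_\lambda(k)=\chi(k)\,n(k)\int_0^{1/\lambda^2}d\alpha\,e^{-\alpha k^2},
\tag{3}
$$

with $n=1$ for gluons and ghosts and $n=-i\gamma\cdot k$ for quarks. The scale $\lambda$ is an infrared (IR) cutoff. We take

$$
\chi=e^{-k_\perp^2/\Lambda^2}\quad\text{for gluons, ghosts and sea quarks},\qquad
\chi=1\quad\text{for valence quarks}.
\tag{4}
$$

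At one loop this is the scheme of Refs. [8,11], with a Gaussian in place of $\theta(\Lambda^2-k_\perp^2)$. A smooth profile is needed at higher orders, because the overlap of two sharp cutoffs produces nonlocal terms $\Lambda|p_\perp|$.

The cutoff preserves rotations and reflections in each of the two planes, global color, ghost number and chiral flavor symmetry. We allow all local counterterms of dimension at most four with these symmetries, and treat them as vertices. In particular, the valence kinetic term is $\bar\psi(Z_\parallel\gamma_\parallel\cdot\partial_\parallel+Z_\perp\gamma_\perp\cdot\partial_\perp)\psi$.

The operator is

$$
O_\Lambda(z)=Z_\parallel\,\bar\psi(z)\,\Gamma\tau\;{\cal P}\exp\Big[-ig_W\int_0^zds\,A_z(s)\Big]\psi(0).
\tag{5}
$$

Here $\Gamma$ is any Dirac matrix, $\tau$ is a traceless flavor matrix, and $g_W=g+\mathcal O(g^3)$ contains a counterterm. Let $Q_\Lambda(z)$ be the forward matrix element at momentum $p_z$, normalized per unit nonsinglet charge. Then

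$$
\tilde q_\Lambda(x)=p_z\int\frac{dz}{2\pi}\,e^{ixp_zz}\,Q_\Lambda(z).
\tag{6}
$$

It suffices to consider $z\ge0$. We represent the Wilson line by an auxiliary field $h$ [3], with endpoint current $\bar h\psi$. After a Laplace transform in $z$, its propagator is $G_0=1/\omega$.

Call a segment of the Wilson line *bridged* if a path of ordinary lines joins its two sides. Every graph is built from the following connected amputated vertices, in which all internal segments are bridged.

| Vertex | Content | $d_0$ |
|---|---|---|
| $S$ | no Wilson line | $4$ |
| $\Sigma$ | two $h$ legs | $1$ |
| $J,\ \bar J$ | one endpoint and one $h$ leg | $3/2$ |
| $N$ | both endpoints | $2$ |

These vertices may be reducible in the ordinary lines. With $n_B$ gluon or ghost legs and $n_F$ quark legs, a vertex has the integer mass dimension

$$
d=d_0-n_B-\tfrac32n_F .
\tag{7}
$$

The vertex $J$ has at least one valence leg, so $d\le0$. Since ${\rm tr}\,\tau=0$, the vertex $N$ has at least two, so $d\le-1$. The Laplace-transformed operator is

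$$
N+\sum_{r\ge0}\bar J\,G_0(\Sigma G_0)^rJ .
\tag{8}
$$

We use one published renormalization theorem [3,4]. In dimensional regularization, the $\overline{\rm MS}$ counterterms of QCD, of the field $h$ and of the current $\bar h\psi$ make the Green functions of this theory finite. The same counterterms work at $\lambda>0$, because the $\lambda$-dependent part of Eq. (3) decays like a Gaussian in $k$.

## III. Ultraviolet structure to all orders

### A. Finite cutoff

The uncut lines form no closed loop, so every loop contains a factor $\chi$. The transverse integrations are therefore bounded, and only two components of each loop momentum can become large. The Appendix shows that convergence is decided by the degree

$$
\deg=\deg_4-2L
\tag{9}
$$

of each one-particle irreducible subgraph. Here $L\ge1$ is its number of loops and $\deg_4$ is its usual four-dimensional degree.

Subgraphs of type $\Sigma$ have $\deg_4\le1$, and those of type $J$ have $\deg_4\le0$. At fixed $z$, including $z=0$, those of type $N$ also have $\deg_4\le0$. All of them converge.

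Among the subgraphs of type $S$, the one-point functions vanish by color symmetry. The only remaining case with $\deg\ge0$ is a one-loop gluon or ghost self-energy, which can diverge logarithmically. From each such divergent subgraph we subtract its value at $p_\parallel=0$ and $\lambda=\Lambda$. This subtraction is part of the regulated action and has nothing to do with the operator. Distinct subgraphs of this kind share no line, and after subtraction they grow at most logarithmically in $p_\parallel$. They therefore leave all other degrees negative.

Every Green function of $O_\Lambda(z)$ is then UV finite. The convergence is uniform in $z$, so the Green functions are continuous at $z=0$, where they become those of $Z_\parallel\bar\psi\Gamma\tau\psi$.

This argument concerns only small Schwinger parameters, so we may use a flavor-blind mass as the IR regulator. The valence action is local and flavor symmetric. Its Noether current has longitudinal components $Z_\parallel\bar\psi\gamma^a\tau\psi$, with $a=t,z$.

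The Ward identity of this current holds exactly. Inserting the current at zero momentum in all places on a valence line differentiates the graph with respect to the momentum $p_a$ flowing along that line, and no factor $\chi$ depends on this momentum. Hence $Q_\Lambda(0)=1$ for $\Gamma=\gamma^t$ or $\gamma^z$. Continuity at $z=0$ gives our first result,

$$
\lim_{\eta\to0^+}\int dx\,e^{-\eta x^2}\,\tilde q_\Lambda(x)=1
\qquad\text{to all orders, at every finite }\Lambda .
\tag{10}
$$

No boundary term is present, and no condition has been imposed on the counterterms.

### B. Large cutoff

We now compare the cutoff theory with $\overline{\rm MS}$ QCD in Feynman gauge at $\mu=\Lambda$. Both are expanded in $\alpha_s(\Lambda)$. For the moment we allow local counterterms in $\Sigma$, $J$ and $\bar J$ as well as in $S$.

Differentiation with respect to $\lambda$ marks one ordinary line and replaces it by

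$$
\dot C=-2\lambda^{-3}\chi\,n\,e^{-k^2/\lambda^2}.
$$

Cutting the marked line leaves one vertex of the same type, detaches a vertex $S$, or leaves some segments unbridged. With combinatorial factors suppressed, each vertex $V$ therefore obeys

$$
\partial_\lambda V=\int_k\dot C\,V(k,-k,\dots)+V\,\dot C\,S+\sum_{r\ge2}\int_k\dot C\;V_1G_0V_2\cdots G_0V_r .
\tag{11}
$$

In the last term the marked line joins $V_1$ to $V_r$. Every $G_0$ there has the form $1/(\omega_j+ik_z)$, with the same sign of $k_z$. The $\overline{\rm MS}$ vertices obey Eq. (11) with $\chi=1$. They do so in $4-2\epsilon$ dimensions, and the Gaussian in $\dot C$ allows the limit $\epsilon\to0$ under the integral.

We order the vertices first by type ($S$, $\Sigma$, $J$, $\bar J$, $N$), then by loop order, and then by number of legs. A counterterm counts with its loop order. Since a tree-level $S$ has at least three legs, the right side of Eq. (11) contains only earlier vertices.

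Let $p$ denote all external momenta together with $\omega$. Consider the strips $|{\rm Im}\,p_i|\le R\lambda$, $|{\rm Re}\,\omega|\le R\lambda$, with $R$ arbitrary. We prove by induction that the vertices are analytic there, and that the counterterms can be chosen so that

$$
|V^{\overline{\rm MS}}_\lambda|\le\lambda^d\,P,
\qquad
|\Delta V_\lambda|\equiv|V^{\rm TMC}_\lambda-V^{\overline{\rm MS}}_\lambda|\le\frac{\lambda}{\Lambda}\,\lambda^d\,P\quad(\lambda\le\Lambda).
\tag{12}
$$

The symbol $P$ stands for a polynomial in $|p|/\lambda$ and $|\ln(\Lambda/\lambda)|$. Its coefficients are nonnegative and depend only on the vertex and on $R$. Because $R$ is arbitrary, Cauchy's formula gives the same bounds for $w$ derivatives in $p$, with $d$ replaced by $d-w$.

*The right side of the flow equation.* The propagators $G_0$ are the only singular factors. Start at large ${\rm Re}\,\omega$ and shift $k_z\to k_z-iR'\lambda$, which crosses no pole. The shifted integral continues analytically to the whole strip.

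For $R'$ large enough, ${\rm Re}(\omega_j+ik_z)\ge\lambda$, so that $|G_0|\le1/\lambda$. The shift changes $\dot C$ by a bounded factor and moves the earlier vertices into a wider strip, where Eq. (12) still holds. Their polynomial growth in $k$ is absorbed by $\dot C$. Counting dimensions gives $|\partial_\lambda V^{\overline{\rm MS}}|\le\lambda^{d-1}P$.

In the difference of the two flow equations, every term contains either an earlier $\Delta V$ or a factor $\chi-1$. The latter is bounded by a constant times $|k_\perp|^2/\Lambda^2$. Thus

$$
|\partial_\lambda\,\partial_p^w\Delta V_\lambda|\le\Lambda^{-1}\lambda^{d-w}P .
\tag{13}
$$

*The $\overline{\rm MS}$ bound.* By dimensional analysis, $V^{\overline{\rm MS}}_\lambda=\lambda^d\sum_j\ln^j(\Lambda/\lambda)\,f_j(p/\lambda)$. The functions $f_j$ are smooth at the origin because of the IR cutoff. Derivatives of order $w>d$ therefore vanish as $\lambda\to\infty$, and we integrate the flow down from there. The Taylor coefficients at $p=0$ with $w\le d$ already have the required form. Taylor's formula gives the first bound in Eq. (12).

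*Derivatives of order $w>d$.* The counterterm of the vertex under consideration is a polynomial of degree at most $d$, so it drops out. At $\lambda=\Lambda$ the remaining graphs contain only earlier counterterms. By the Appendix and the $\overline{\rm MS}$ bound,

$$
|\partial_p^w\Delta V_\Lambda|\le\Lambda^{d-w}P\le\frac\lambda\Lambda\,\lambda^{d-w}P ,
$$

where we used $d-w\le-1$. Integrating Eq. (13) from $\Lambda$ down to $\lambda$ gives a contribution of the same size, with at most one more logarithm.

*Derivatives of order $w\le d$, at $p=0$.* Now Eq. (13) is integrable at $\lambda=0$. We fix the counterterm by

$$
\lim_{\lambda\to0}\partial_p^w\Delta V_\lambda\big|_{p=0}=0 .
\tag{14}
$$

Integrating upward gives the bound $\Lambda^{-1}\lambda^{d-w+1}P$. The counterterm is independent of $\lambda$, so it is a number times $\Lambda^{d-w}$. It respects the symmetries of Sec. II because both theories do. Taylor's formula combines the two cases and completes the induction.

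It remains to list the operator counterterms generated by Eq. (14).

- For $\Sigma$, Eq. (7) allows $\bar hh$, $\bar h\partial_zh$ and $\bar hA_\mu h$. Reflections of the other three axes select $\mu=z$. These terms amount to a mass $\delta m$, a normalization $Z_h$ and the coupling $g_W$.
- For $J$, only a constant Dirac matrix acting on $\psi$ is allowed. Reflections restrict it to $1$ and $\gamma^z$, and chiral symmetry excludes $\gamma^z$. This leaves a number $Z_J$, and likewise $Z_{\bar J}$.
- For $N$ there is none, since $d\le-1$.

The first two groups multiply Eq. (5) by $c^{-1}e^{\delta m|z|}$, where $c=Z_\parallel Z_h/(Z_JZ_{\bar J})$.

Finally, take ${\rm Re}\,\omega\to0^+$ in Eq. (8). The products of $G_0$ become fixed tempered distributions. They multiply smooth functions whose differences, with all derivatives, obey Eq. (12).

This proves our second result. *There are counterterms in the action and in $g_W$, and power series $c$ and $\hat m$ in $\alpha_s(\Lambda)$, such that*

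$$
c^{-1}e^{\delta m|z|}\,O_\Lambda(z)-O_{\overline{\rm MS}}(z,\mu=\Lambda)=\mathcal O(\Lambda^{-1}\ln^k\Lambda),
\qquad \delta m=\Lambda\,\hat m .
\tag{15}
$$

*The relation holds at every order, in all Green functions with any IR cutoff $\lambda>0$, as tempered distributions in $z$ or in $x$. The power $k$ depends on the order. Green functions without the operator agree to the same accuracy.*

The constants do not depend on $\lambda$, on $\Gamma$ or on the external momenta. In this usual sense Eq. (15) is an operator identity. It applies equally to helicity and transversity distributions and to nonforward matrix elements.

## IV. Explicit calculation in the TMC scheme

### A. One-loop counterterm

Let $a=\alpha_sC_F/2\pi$ and $k=|k_\perp|$. We keep $\epsilon$ for the collinear singularity and allow either profile $\chi(k^2)$. We start from the tadpole, sail and vertex integrands in Eqs. (23), (38) and (43) of Ref. [11], which apply to $\Gamma=\gamma^t$. Together with the wave-function term they give

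$$
\tilde q^{(1)}_\Lambda=a\Big[F(x)-\delta(1-x)\int dy\,F(y)\Big],
\qquad
F(x)=\frac12\int_0^\infty dk^2\,\rho\,\chi\,f(x,k),
\tag{16}
$$

where $\rho=(\mu^2e^{\gamma_E}/k^2)^\epsilon/\Gamma(1-\epsilon)$ and

$$
f=\frac{1}{p_z(1-x)^2\sqrt{(1-x)^2p_z^2+k^2}}
+p_z\int_0^1dv\,\frac{(1-\epsilon)(1-v)-1+\frac{1+v}{1-x}}{[(x-v)^2p_z^2+k^2]^{3/2}} .
\tag{17}
$$

Equation (16) is a plus distribution at $x=1$, with a principal value for the remaining simple pole. The tadpole and sail terms have this form by construction.

For the sharp cutoff, the vertex term proportional to $1-\epsilon$ integrates to

$$
\frac a2\Big(-\frac1\epsilon+1+\ln\frac{\Lambda^2}{\mu^2}\Big).
$$

This is exactly minus the wave-function term of Ref. [11]. The integrands of that paper therefore already satisfy Eq. (10).

We Fourier transform at fixed $k$. Define $I=\int dx\,f\,(e^{i(1-x)p_zz}-1)$ for $z>0$. The integrals over $x$ give Bessel functions,

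$$
\begin{aligned}
I={}&-2\int_0^zds\,(z-s)K_0(ks)\\
&+2\int_0^1dv\,[(1-\epsilon)(1-v)-1]\Big[\frac zkK_1(kz)\,e^{i(1-v)p_zz}-\frac1{k^2}\Big]\\
&+\frac{2ip_z}{k}\int_0^1dv\,(1+v)\int_0^zds\,sK_1(ks)\,e^{i(1-v)p_zs}.
\end{aligned}
\tag{18}
$$

Using $\int_0^\infty K_0(t)\,dt=\pi/2$ and $\int_0^\infty tK_0(t)\,dt=1$, we find at large $k$

$$
I=-\frac{\pi z}{k}+\frac{3+\epsilon}{k^2}+\mathcal O(p_z/k^3).
\tag{19}
$$

Dimensional regularization (DR) corresponds to $\chi=1$. The difference between the two schemes is IR finite:

$$
\begin{aligned}
e^{ip_zz}\big(Q^{(1)}_\Lambda-Q^{(1)}_{\rm DR}\big)&=\frac a2\int dk^2\,\rho\,(\chi-1)\,I\\
&=a\Big[-\pi\Lambda_1z-\frac{3}{2\epsilon}+\frac32\ln\frac{\Lambda_0^2}{\mu^2}-\frac12\Big]+\mathcal O(1/\Lambda),
\end{aligned}
\tag{20}
$$

with $\Lambda_1=\int_0^\infty dk\,\chi$ and $\ln\Lambda_0^2=-\int_0^\infty dk^2\,\chi'(k^2)\ln k^2$. The pole cancels the UV pole $3a/2\epsilon$ of the DR result [2]. Hence

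$$
\delta m=\frac{\alpha_sC_F}{2}\Lambda_1,
\qquad
Z=1+a\Big[\frac32\ln\frac{\Lambda_0^2}{\mu^2}-\frac12\Big].
\tag{21}
$$

For the sharp cutoff, $\Lambda_0=\Lambda_1=\Lambda$. For the Gaussian, $\Lambda_0^2=e^{-\gamma_E}\Lambda^2$ and $\Lambda_1=\sqrt\pi\Lambda/2$.

The linear term and the constant $-\tfrac12$ agree with Ref. [11]. The logarithm does not: that paper has the coefficient $-\tfrac12$ where Eq. (21) has $+\tfrac32$. The missing $2\ln(\Lambda^2/\mu^2)$ comes from the virtual tadpole and sail terms. Only $+\tfrac32$ is consistent with the anomalous dimension quoted in Ref. [11] itself.

### B. The region $|x|\sim\Lambda/p_z$

The origin of the boundary pole can now be seen directly. Take the sharp cutoff, set $y=(x-1)p_z/\Lambda$, and let $\Lambda/p_z\to\infty$ at fixed $y$. Equation (17) gives

$$
F\,dx=\Big[\frac{\sqrt{1+y^2}-|y|}{y^2}-\frac1{2|y|}+\frac1{2\sqrt{1+y^2}}\Big]dy .
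\tag{22}
$$

For $|y|\ll1$ the bracket is $1/y^2-3/(2|y|)+\dots$, which reproduces the linear divergence and the familiar $1/|x|$ tail. For $|y|\gg1$ it is $1/(4|y|^3)$. The tail thus ends at $|x|\sim\Lambda/p_z$. Expanding in $1/\Lambda$ at fixed $x$ extends it to infinity and creates the pole.

Equation (22) also provides a check of Eq. (21). For $1\ll X\ll\Lambda/p_z$, the quark number in $|1-x|>X$ is

$$
a\Big[\frac{2\Lambda}{Xp_z}+\frac32\ln\frac{4X^2p_z^2}{\Lambda^2}-2\Big].
\tag{23}
$$

Inside $|1-x|<X$, the linear term contributes $-2a\Lambda/(Xp_z)$ and the factor $Z$ contributes $Z-1$. The $\overline{\rm MS}$ result of Refs. [2,11] contributes $a[\tfrac32\ln(\mu^2/4X^2p_z^2)+\tfrac52]$. The four terms add to zero precisely for the $Z$ of Eq. (21).

### C. The sharp cutoff in the large-$\beta_0$ limit

The sharp cutoff can be treated to all orders when the gluon is replaced by a chain of quark bubbles. In this subsection the bubbles are uncut and renormalized in $\overline{\rm MS}$, and the cutoff acts on the momentum of the chain. As usual we replace $-2n_f/3$ by $\beta_0$. The calculation is independent of Sec. III.

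At $n$ loops the chain is proportional to $(k^2)^{-1-\nu}$, where $\nu=(n-1)\epsilon$ and $k$ is now the full momentum. Its $k_\mu k_\nu$ part cancels by the Abelian Ward identity.

The difference from DR involves only $k_\perp>\Lambda$. There the terms containing $e^{ik_zz}$ are exponentially small, and the rest can be expanded in $p_z/\Lambda$. Relative to the tree level, and apart from the bubble factors, the leading term is

$$
-g^2C_F\int_{k_\perp>\Lambda}\frac{d^{4-2\epsilon}k}{(2\pi)^{4-2\epsilon}}\,\frac1{(k^2)^{1+\nu}}
\Big\{-\pi|z|\,\delta(k_z)+\frac{2(1+\nu)}{k^2}+\frac2{k^2}-\frac{2(1-\epsilon)k_\perp^2}{k^4}\Big\}.
\tag{24}
$$

The first two terms come from the tadpole factor $(\cos k_zz-1)/k_z^2$, after a partial integration in $k_z$. The third comes from the sails. The last is the longitudinal derivative of the quark self-energy.

Integration over $k_\parallel$ turns the last three terms into $(k_\perp^2)^{-1-\nu}H/4\pi$, with

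$$
H(\epsilon,\nu)=2+\frac2{1+\nu}-\frac{2(1-\epsilon)}{2+\nu}.
\tag{25}
$$

At $\nu=0$ this reproduces the coefficient $3+\epsilon$ in Eq. (19).

Let $b=\beta_0\alpha_s/4\pi$, and let $\kappa=6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)B(2-\epsilon,2-\epsilon)$ be the bubble factor. The $z$-independent terms sum to

$$
\frac1{\beta_0}\sum_{n\ge1}\frac{\Phi(\epsilon,n\epsilon)}{n}\Big(\frac b{b+\epsilon}\Big)^n,
\qquad
\Phi(\epsilon,u)=-C_F\,\frac{e^{\gamma_E\epsilon}\kappa^{u/\epsilon-1}}{\Gamma(1-\epsilon)}\,H(\epsilon,u-\epsilon)\Big(\frac{\mu^2}{\Lambda^2}\Big)^u .
\tag{26}
$$

Write $\Phi=\sum\Phi_{ij}\epsilon^iu^j$. The finite part of a sum of this form is [15]

$$
\frac1{\beta_0}\sum_{n\ge1}b^n\Big[(n-1)!\,\Phi_{0n}-\frac{(-1)^n}{n}\Phi_{n0}\Big].
$$

At $\mu=\Lambda$ we need the two functions

$$
\begin{aligned}
r(\epsilon)&=-\frac{\Phi(\epsilon,0)}{C_F}=\frac{3-2\epsilon}{3B(2-\epsilon,2-\epsilon)\,\Gamma(3-\epsilon)\,\Gamma(1+\epsilon)}=3-\frac52\epsilon-\frac{35}{12}\epsilon^2+\dots,\\
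t(u)&=-\frac{\Phi(0,u)}{C_F}=e^{5u/3}\Big[2+\frac2{(1+u)(2+u)}\Big]=3+\frac72u+\frac{41}{12}u^2+\dots .
\end{aligned}
\tag{27}
$$

Denote their Taylor coefficients by $r_n$ and $t_n$. With $\alpha_s=\alpha_s(\Lambda)$,

$$
\ln c=-\frac{C_F}{\beta_0}\sum_{n\ge1}b^n\Big[(n-1)!\,t_n-\frac{(-1)^n}{n}r_n\Big]
=-\frac{\alpha_sC_F}{4\pi}\Big[1+\frac{39}8\,b+\dots\Big].
\tag{28}
$$

The first term of Eq. (24) has no overall pole. Integrating it over $k_t$ and $k_\perp$ gives

$$
\begin{aligned}
\delta m&=\frac{\alpha_sC_F\Lambda}{2}\sum_{n\ge0}b^n\frac{d^n}{du^n}\Big[\frac{e^{5u/3}\,\Gamma(\frac12+u)}{\sqrt\pi\,\Gamma(1+u)\,(1-2u)}\Big]_{u=0}\\
&=\frac{\alpha_sC_F\Lambda}2\Big[1+\Big(\frac{11}3-2\ln2\Big)b+\dots\Big].
\end{aligned}
\tag{29}
$$

These results pass two checks. First, the $\mu$ dependence of the finite part gives the anomalous dimension $(\alpha_sC_F/4\pi)\,r(-b)$. This is the known all-order large-$\beta_0$ result for the heavy-light current [15]. Second, the Borel pole of $\delta m$ at $u=\tfrac12$ has the same residue as that of the heavy-quark pole mass [16], as expected for a Wilson-line self-energy.

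## V. Renormalization-group behavior and boundary terms

The $\overline{\rm MS}$ operator obeys $dO/d\ln\mu^2=\gamma_OO$. Its anomalous dimension is that of the heavy-light current [4], which is known to four loops [17]. With $a_s=\alpha_s/4\pi$,

$$
\gamma_O=3C_Fa_s+C_F\Big[\Big(\frac{8\pi^2}3-\frac52\Big)C_F+\Big(\frac{49}6-\frac{2\pi^2}3\Big)C_A-\frac53n_f\Big]a_s^2+\dots .
\tag{30}
$$

For gauge-invariant matrix elements, Eq. (15) therefore becomes Eq. (2), with

$$
Z(\Lambda,\mu)=c\big(\alpha_s(\Lambda)\big)\,\exp\int_{\mu^2}^{\Lambda^2}\frac{d\mu'^2}{\mu'^2}\,\gamma_O\big(\alpha_s(\mu')\big).
\tag{31}
$$

We define the renormalized TMC quasi-PDF from the left side of Eq. (2). Since Eq. (1) holds in $\overline{\rm MS}$ [2], we obtain

$$
C_{\rm TMC}=C_{\overline{\rm MS}}\qquad\text{to all orders}.
\tag{32}
$$

In particular, the two- and three-loop coefficients of Refs. [5,6] are also those of the TMC scheme. The linear divergence exponentiates and does not enter the matching, which answers the question raised in Ref. [8].

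The boundary terms follow as well. Take a test function $\phi=\phi_\infty+\phi_0$, with $\phi_\infty$ constant and $\phi_0$ rapidly decreasing. By Eq. (10), the renormalized distribution at finite $\Lambda$ has total number $Z^{-1}$. Equation (2) then gives

$$
\langle\tilde q_{\rm ren},\phi\rangle=Z^{-1}\phi_\infty+\langle\tilde q_{\overline{\rm MS}},\phi_0\rangle+\mathcal O(\Lambda^{-1}\ln^k\Lambda).
\tag{33}
$$

Thus it is the renormalization, and not the cutoff, that changes the quark number.

Let $\Delta_\infty$ be defined by $\langle\Delta_\infty,\phi\rangle=\phi_\infty$. In the notation of Ref. [11], it is half the sum of the two boundary delta functions. On these test functions, the only addition that restores unit number without changing $\tilde q_{\rm ren}$ at finite $x$ is

$$
(1-Z^{-1})\,\Delta_\infty .
\tag{34}
$$

The completed distribution has the limit $\langle\tilde q,\phi\rangle=\phi_\infty+\langle\tilde q_{\overline{\rm MS}},\phi_0\rangle$. Its derivative with respect to $\ln\mu^2$ is $\gamma_O(\langle\tilde q,\phi\rangle-\phi_\infty)$. The anomalous dimension on the full line is therefore

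$$
\Gamma_{\tilde q}=\gamma_O(\alpha_s)\,\big[\delta(1-x)-\Delta_\infty\big]
\qquad\text{to all orders}.
\tag{35}
$$

At one loop this reproduces the coefficients $\tfrac32$ and $-\tfrac34$ of Ref. [11]. At no order does the boundary term contain an independent constant.

## VI. Conclusion

We have extended the TMC scheme for the nonsinglet quark quasi-PDF from one loop to all orders. At finite cutoff the operator is finite and conserves quark number. Two constants, $Z$ and $\delta m$, convert it to $\overline{\rm MS}$ and determine the terms at $x=\pm\infty$.

The results are statements in perturbation theory. The convergence bound holds for each IR cutoff, and we have not shown it to be uniform as that cutoff is removed. The proof in full QCD uses the Gaussian profile, while the sharp cutoff is covered at one loop and in the large-$\beta_0$ limit. We have not computed the two-loop terms of $c$ and $\hat m$ in full QCD, which Eqs. (32) and (35) do not require. Singlet and gluon operators allow further mixing and need a separate analysis.

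## Appendix: Convergence of the parametric integrals

We derive Eq. (9) and the bound at $\lambda=\Lambda$ used in Sec. III B. Consider a graph with $n$ ordinary lines, with Schwinger parameters $\alpha_l$, and with Wilson-line segments of lengths $s_j$.

### 1. Momentum integrations

A cut line has transverse parameter $\alpha_l+1/\Lambda^2$. Every loop contains such a line, so the transverse Gaussian integral stays bounded as any of the $\alpha_l$ tend to zero.

The longitudinal integral is that of a two-dimensional graph with the Wilson line contracted to a point, multiplied by phases and by $e^{-E}$. Here

$$
E=\min\sum_l\frac{(\Delta x_l)^2}{4\alpha_l},
\tag{A1}
$$

where $\Delta x_l$ is the separation of the ends of line $l$. The minimum is over the positions of the vertices that are not on the Wilson line.

Let $\alpha_{(j)}$ be the smallest value for which the lines with $\alpha_l\le\alpha_{(j)}$ bridge segment $j$. The ends of the bridging path are at least $s_j$ apart. The Cauchy–Schwarz inequality along this path gives

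$$
E\ge\frac{s_j^2}{4n\,\alpha_{(j)}} .
\tag{A2}
$$

### 2. Power counting

We order the $\alpha_l$ into Hepp sectors [18]. By Eq. (A2), the integral over a bridged $s_j$ contributes at most a constant times $\alpha_{(j)}^{1/2}$. It therefore counts as a propagator of degree $-1$ in every subgraph that bridges it. Unbridged segments have length at most $|z|$ and belong to no loop.

The other factors scale in the usual way, with each loop contributing $2$ instead of $4$ to the degree. When the parameters of a subgraph are scaled by $\sigma^2$, the integration measure and integrand thus scale at worst as $\sigma^{-\deg}\,d\sigma/\sigma$, with $\deg$ given by Eq. (9). The sector integral converges when all these degrees are negative. The logarithms from subtracted self-energies do not alter this conclusion.

At fixed $z$, we use $\sum_js_j=|z|$ to eliminate the segment with the largest $\alpha_{(j)}$, setting $\alpha_{(j)}=\infty$ for an unbridged one. This changes the degree only for subgraphs that bridge all segments. Their $\deg_4$ rises from at most $-1$ to at most $0$.

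The resulting bound is uniform for bounded $z$, so dominated convergence applies as $z\to0$. Graphs with gluons attached to the Wilson line vanish in this limit. The others become graphs of the local current.

### 3. The vertices at $\lambda=\Lambda$

Now all $\alpha_l\le1/\Lambda^2$ and all segments are bridged. The external momenta enter through polynomials and two exponential factors.

The first is $e^{-U(p)}$, where $U$ is a nonnegative quadratic form with coefficients of order $1/\Lambda^2$. Since $|e^{-U(p)}|\le e^{U({\rm Im}\,p)}$, it is bounded in every strip.

The second is $\exp[-\sum_js_j(\omega+i\ell_j(p))]$. The $\ell_j$ are the momenta through the segments at the Gaussian saddle point, and are linear in $p$ with bounded coefficients. In a strip this factor grows at most exponentially in $\Lambda\sum_js_j$, which the Gaussian decay from Eq. (A2) dominates.

The counterterms are numbers times powers of $\Lambda$. Each vertex is therefore an entire function of $p$. In every strip it is bounded by $\Lambda^d$ times a polynomial in $|p|/\Lambda$.
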